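\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Gage}{G^{\mathrm{age}}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\PA}{\mathcal{P}_A}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ua}{\underline{a}}
\newcommand{\tgel}{t_{\mathrm{gel}}}
\newcommand{\tmax}{t_{\max}}

\begin{document}

\title{Age evolution in the mean field forest fire model\\ via a survival identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Crane, R\'ath and Yeo proved that the empirical distribution of vertex ages in the self-organized critical mean field forest fire has a deterministic limit, which solves an autonomous measure-valued differential equation. Their proof uses the R\'ath--T\'oth limit theorem for cluster sizes, a coupling with an explosive branching process, and the singularity analysis of generating functions. We give a short proof that needs none of these. It starts from an exact identity for the event that given vertices escape the fires during a time interval. The identity yields a closed equation between the age distributions at two times, from which criticality, the burning rate and uniqueness follow by elementary estimates. The hypotheses are unchanged, and the convergence is locally uniform in time. The only result on random graphs that we quote is that a supercritical inhomogeneous random graph has a giant component.
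\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

In the \emph{mean field forest fire} of R\'ath and T\'oth \cite{RT}, each pair among $n$ vertices acquires an edge at rate $1/n$, and each vertex is hit by lightning at rate $\lambda(n)$. A hit burns the whole cluster of that vertex: its edges disappear and its vertices remain. If $1/n\ll\lambda(n)\ll1$, then lightning spares small clusters but leaves no time for a giant one to grow. The graph becomes critical at a \emph{gelation time} $\tgel$ and stays critical afterwards.

The \emph{age} of a vertex is the time since it last burned. Crane, R\'ath and Yeo \cite{CRY} showed that the empirical age distribution at time $t$ converges to a deterministic measure $\pi_t$, and that after gelation
\begin{equation}\label{eq:intro}
\partial_t\pi_t+\partial_x\pi_t=\varphi(t)\,(\delta_0-\theta_t\pi_t),\qquad
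\varphi(t)=\Big(\int\theta_t^3\,d\pi_t\Big)^{-1}.
\end{equation}
Here $\theta_t$ is the normalized principal eigenfunction of the operator $\Lop_{\pi_t}f(x)=\int(x\wedge a)f(a)\,d\pi_t(a)$. They reach the ages by way of the cluster sizes. Our aim is to show that the proof becomes much shorter if one works with the ages alone. We first describe the idea informally.

Consider a time interval $(s,t]$ of length $h$, and a vertex $i$ whose age at time $s$ is $x$. Let $j$ be a vertex of age $a_j$ at time $s$ that burns during the interval, for the last time at $s+\ell_j$. If $i$ is to escape the fires, then no edge $ij$ may arrive during a period of length $\ell_j+x\wedge a_j$. Apart from direct hits, these are the only constraints. So $i$ should escape with probability $e^{-y(x)}$, where
\[
y(x)=\frac1n\sum_{j\text{ burns}}(\ell_j+x\wedge a_j).
\]
Two facts make this useful. First, $y$ is an explicit linear function of the age distributions at times $s$ and $t$. Second, the guess is exact in the following sense: the indicator that $i$ escapes, multiplied by $e^{\lambda(n)h+y(x)}$, has mean one, and these variables are uncorrelated for different $i$. In the limit, therefore, a proportion $g(x)=1-e^{-y(x)}$ of the vertices of age $x$ burn, and
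\[
y=y(0)+\Lop_{\pi_s}g .
\]
Let $m=\int g\,d\pi_s$ be the mass that burns. When $\pi_s$ is critical, integrating the last equation against $\theta_s\pi_s$ gives $y(0)=\int\theta_s(y-g)\,d\pi_s$. Since $y(0)\le hm$, this forces $m\le2h$. Expanding the same relation to second order produces the cube in \eqref{eq:intro}.

\section{Statements of results}\label{sec:results}

We define the model in \S\ref{ss:model} and the branching operator in \S\ref{ss:branching}, and state the theorems in \S\ref{ss:main}. Earlier work is discussed in \S\ref{ss:other}.

\subsection{The mean field forest fire with ages}\label{ss:model}

\begin{definition}[Forest fire with ages]
Start from a graph $\G^n_0$ on $[n]$ and ages $\ua^n_0\in[0,\infty)^n$. Independently of these and of each other, give every pair a Poisson clock of rate $1/n$ and every vertex a Poisson clock of rate $\lambda=\lambda(n)$. When the clock of a pair rings, that edge is added if it is absent. When the clock of a vertex rings, the vertex is \emph{struck} and all vertices of its cluster \emph{burn}: their edges are deleted and their ages are set to $0$. Otherwise ages grow at unit speed. We write $\G^n_t$ for the graph and $\ua^n_t=(a^n_t(i))_{i\in[n]}$ for the ages at time $t$, and put $\pi^n_t=\frac1n\sum_i\delta_{a^n_t(i)}$.
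\end{definition}

\begin{definition}[Age-driven random graph]
For $\ua\in[0,\infty)^n$, the graph $\Gage(\ua)$ on $[n]$ contains each pair $ij$ independently with probability $1-e^{-(a(i)\wedge a(j))/n}$.
\end{definition}

\subsection{The branching operator}\label{ss:branching}

Let $\pi$ be a probability measure on $[0,\infty)$ with finite mean. For $f\in L^1(\pi)$ and $x\ge0$ put
\[
\Lop_\pi f(x)=\int(x\wedge a)f(a)\,d\pi(a).
\]
On $L^2(\pi)$ this operator is symmetric, and it is Hilbert--Schmidt because $(x\wedge a)^2\le xa$. We call $\pi$ \emph{subcritical} if its norm $\|\Lop_\pi\|$ is less than $1$, and \emph{critical} if the norm equals $1$. In the critical case the Perron--Frobenius theorem gives a unique $\theta$ with $\Lop_\pi\theta=\theta$ and $\int\theta\,d\pi=1$, and this $\theta$ is nonnegative.

Let $T^\pi$ be the Galton--Watson tree whose root has an age drawn from $\pi$, and in which the children of a vertex of age $x$ have ages forming a Poisson process of intensity $(x\wedge a)\,d\pi(a)$. Its expected size is $\E|T^\pi|=\sum_{k\ge0}\int\Lop_\pi^k\one\,d\pi$. Random graphs \emph{converge locally in probability} to $T^\pi$ if, for every $k$ and every finite rooted graph $F$, the proportion of vertices whose $k$-ball is isomorphic to $F$ converges in probability to the probability that the $k$-ball of the root of $T^\pi$ is.

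\subsection{Main results}\label{ss:main}

The following hypotheses, which are those of \cite{CRY}, are in force throughout.

\begin{assumption}[Lightning rate and initial state]\label{ass}
We have $\lambda(n)\to0$ and $n\lambda(n)\to\infty$. Given $\ua^n_0$, the graph $\G^n_0$ has the law of $\Gage(\ua^n_0)$. The measures $\pi^n_0$ converge weakly in probability to a deterministic $\pi_0$ that has finite mean and is subcritical or critical.
\end{assumption}

The next three statements are Theorems 2.19--2.21 of \cite{CRY} (arXiv numbering), with uniformity in time added to the first. Let $d_L$ be the L\'evy metric, and put $\tgel=1/\E|T^{\pi_0}|$, with $1/\infty=0$.

\begin{theorem}[Convergence of the age distribution]\label{thm:conv}
There are probability measures $(\pi_t)_{t\ge0}$ with finite means, depending only on $\pi_0$, such that $\sup_{t\le\tmax}d_L(\pi^n_t,\pi_t)\to0$ in probability for every $\tmax<\infty$.
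\end{theorem}

\begin{theorem}[Local limit and criticality]\label{thm:local}
\mbox{}
\begin{enumerate}[(i)]
\item For each $t\ge0$, $\G^n_t$ converges locally in probability to $T^{\pi_t}$.
\item The functions $v_k(t)=\Prob(|T^{\pi_t}|=k)$ solve the critical forest fire equations
\begin{equation}\label{eq:ff}
\dot v_k=\frac k2\sum_{\ell=1}^{k-1}v_\ell v_{k-\ell}-kv_k\quad(k\ge2),\qquad\sum_{k\ge1}v_k=1 .
\end{equation}
\item $\pi_t$ is subcritical for $t<\tgel$ and critical for $t\ge\tgel$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Age differential equation]\label{thm:de}
For $t<\tgel$ put $\varphi(t)=0$. For $t\ge\tgel$ let $\theta_t$ be the normalized principal eigenfunction of $\Lop_{\pi_t}$, and put $\varphi(t)=(\int\theta_t^3\,d\pi_t)^{-1}$. Then $\varphi$ is positive and locally Lipschitz on $[\tgel,\infty)$. For every compactly supported $f\in C^1[0,\infty)$,
\begin{equation}\label{eq:de}
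\frac{d}{dt}\int f\,d\pi_t=
\begin{cases}
\int f'\,d\pi_t, & t<\tgel,\\[2pt]
\int f'\,d\pi_t-\varphi(t)\int f\theta_t\,d\pi_t+\varphi(t)f(0), & t>\tgel.
\end{cases}
\end{equation}
Moreover $\varphi$ is the control function of the solution in Theorem~\ref{thm:local}(ii); that is, $\dot v_1(t)=-v_1(t)+\varphi(t)$ for $t\ne\tgel$.
\end{theorem}

In \cite{CRY} the functions $v_k$ are called \emph{the} solution of \eqref{eq:ff}, because a separate proposition there, extending \cite[Theorem 1]{RT}, says that \eqref{eq:ff} has only one solution with these initial values. We neither use nor reprove that proposition. We show directly that $(v_k)$ is a solution and that it is the limit of the cluster size densities.

\subsection{Relation to other work}\label{ss:other}

\subsubsection{Earlier proofs}

R\'ath and T\'oth \cite{RT} proved that the cluster size densities converge to a solution of \eqref{eq:ff}, by studying a controlled Burgers equation. Crane, Freeman and T\'oth \cite{CFT} coupled the cluster of a tagged vertex to an explosive branching process, and interpreted the Burgers characteristics as survival probabilities. The proof in \cite{CRY} extends both works to critical initial data, couples two tagged clusters at once, and finds $\theta_t$ and $\varphi(t)$ from the square-root singularity of a complex generating function. All of these steps are absent here. On the other hand, that route also describes the trajectory of a tagged cluster, which we do not study.

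Yeo \cite{Yeo} obtained an analogue of \eqref{eq:de} for frozen percolation with finitely many types, by analysing the composition of large clusters. Crane \cite{Crane} proved that \eqref{eq:de} is well-posed.

\subsubsection{Ideas taken from elsewhere}

Lemma~\ref{lem:irg} and its proof come from \cite{CRY}. The nonlinear equation of Lemma~\ref{lem:nonlinear} also appears there, as the equation for the generating function of the total progeny, together with its Volterra form and the device of pairing it with $\theta$. Our expansion \eqref{eq:zm} is a real-variable counterpart of \cite[Lemma 5.1]{CRY}. The count in Lemma~\ref{lem:nogiant} is from \cite{RT}. The plan of proving uniqueness by Gr\"onwall's inequality in the Wasserstein metric, using the Lipschitz dependence of $\theta$ on $\pi$, is that of \cite{Crane}. The exploration in Lemma~\ref{lem:local} is standard.

Lemma~\ref{lem:survival} is a forest fire version of Ball's Wald identity for epidemics \cite{Ball}; see also Picard and Lef\`evre \cite{PL}, and R\'ath's related formula for Erd\H{o}s--R\'enyi clusters \cite{Rath}. As far as we know, this version is new, as is its use to characterize the limit by the two-time conditions of Definition~\ref{def:adm}.

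\subsection{Overview of the rest of the paper}

In \S\ref{sec:finite} we establish the facts that we need about the model on $n$ vertices. The next two sections are deterministic: \S\ref{sec:operator} contains estimates for $\Lop_\pi$, and \S\ref{sec:evolution} shows that the two-time conditions determine the evolution. The three theorems are deduced in \S\ref{sec:proofs}.

We write $S_h\pi$ for the image of $\pi$ under $a\mapsto a+h$, and $\preceq$ for stochastic domination. The Wasserstein distance $W_1(\pi,\tilde\pi)$ is the supremum of $\int f\,d(\pi-\tilde\pi)$ over $1$-Lipschitz $f$, or equivalently the $L^1$ distance between the distribution functions. For a finite signed measure $\pi$ on $[0,\infty)$ we put
\[
H_\pi(x)=\int(x-a)_+\,d\pi(a),\qquad x\in\R .
\]
The right derivative of $H_\pi$ at $x$ is $\pi([0,x])$, so $H_\pi$ determines $\pi$.

\section{The forest fire on $n$ vertices}\label{sec:finite}

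We recall the conditional law of the graph in \S\ref{ss:irg}, prove the survival identity in \S\ref{ss:survival}, and rule out giant clusters in \S\ref{ss:giant}. Since ages grow at most at unit speed, we always have
\begin{equation}\label{eq:dom}
\pi^n_t\preceq S_{t-s}\pi^n_s,\qquad s\le t .
\end{equation}

\subsection{The graph given the ages}\label{ss:irg}

\begin{lemma}[Conditional law of the graph]\label{lem:irg}
Given $\ua^n_t$, the graph $\G^n_t$ has the law of $\Gage(\ua^n_t)$.
\end{lemma}

\begin{proof}
Condition on the vertex clocks. The property holds at time $0$. It survives a period of length $h$ without strikes, because every age grows by $h$ and every absent pair independently stays absent with probability $e^{-h/n}$. At a strike, condition on the ages just before it and on the vertex set $C$ of the struck cluster. The event that this set is $C$ depends only on the pairs meeting $C$, so the other pairs keep their law. After the fire the pairs meeting $C$ are absent, as they should be when the vertices of $C$ have age $0$.
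\end{proof}

\subsection{The survival identity}\label{ss:survival}

Fix $s<t$, and write $h=t-s$ and $a_i=a^n_s(i)$. Let $B$ be the set of vertices that burn during $(s,t]$. For $j\in B$ let $s+\ell_j$ be the last time in $(s,t]$ at which $j$ burns. For $x\ge0$ put
\begin{equation}\label{eq:yn}
y^n(x)=\frac1n\sum_{j\in B}(\ell_j+x\wedge a_j)=H_{\pi^n_t}(x+h)-H_{\pi^n_s}(x).
\end{equation}
The second equality holds vertex by vertex, because the age of $j$ at time $t$ is $h-\ell_j$ if $j\in B$, and $a_j+h$ otherwise. Define
\[
\xi_i=\one[i\notin B]\,\exp\big(\lambda h+y^n(a_i)\big).
\]

\begin{lemma}[Survival identity]\label{lem:survival}
For every $I\subseteq[n]$ we have $\E\big[\prod_{i\in I}\xi_i\,\big|\,\ua^n_s\big]=1$.
\end{lemma}

\begin{proof}
Condition on $\ua^n_s$. During $(s,t]$ run a second forest fire on $[n]\setminus I$, with the same clocks, starting from the subgraph of $\G^n_s$ induced on this set. Define $\tilde B$, $\tilde\ell_j$ and $\tilde y(x)=\frac1n\sum_{j\in\tilde B}(\tilde\ell_j+x\wedge a_j)$ from the second process. Let $\mathcal E$ be the event that
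\begin{enumerate}[(a)]
\item no vertex of $I$ is struck during $(s,t]$, and
\item for all $i\in I$ and $j\in\tilde B$, the pair $ij$ is absent from $\G^n_s$ and its clock does not ring during $(s,s+\tilde\ell_j]$.
\end{enumerate}
By Lemma~\ref{lem:irg}, the second process is independent of the clocks of $I$ and of the states and clocks of the pairs meeting $I$. Given the second process, $\mathcal E$ therefore has probability $\prod_{i\in I}e^{-\lambda h-\tilde y(a_i)}$. Hence $\one_{\mathcal E}\prod_{i\in I}e^{\lambda h+\tilde y(a_i)}$ has mean one. It remains to show that $\mathcal E=\{I\cap B=\emptyset\}$, and that $\tilde y=y^n$ on this event.

Until some vertex of $I$ burns, every fire consumes a cluster disjoint from $I$, so the two processes have the same fires and the same edges outside $I$. If $I\cap B=\emptyset$, this lasts until time $t$, so $\tilde y=y^n$. In that case (a) holds. So does (b), because an edge $ij$ forbidden by (b) would still be present when $j$ next burns, and $i$ would burn too.

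Conversely, suppose that a fire first reaches $I$ at time $r\in(s,t]$, and that (a) holds. A shortest path from the struck vertex to $I$ ends with an edge $ji$, where $j\notin I$ and $i\in I$. Then $j$ burns at time $r$ in the second process as well. Thus $r\le s+\tilde\ell_j$, and the edge $ij$ violates (b).
\end{proof}

\begin{corollary}[Approximate two-time equation]\label{cor:approx}
Put $g^n=1-e^{-y^n}$. For fixed $s<t$ and $x\ge0$,
\begin{equation}\label{eq:approx}
y^n(x)=y^n(0)+\Lop_{\pi^n_s}g^n(x)+o_\Prob(1),\qquad y^n(0)\le h\int g^n\,d\pi^n_s+o_\Prob(1),
\end{equation}
where $o_\Prob(1)$ denotes a term that tends to $0$ in probability.
\end{corollary}

\begin{proof}
We show that for every bounded Lipschitz function $\psi$,
\begin{equation}\label{eq:lln}
\frac1n\sum_{i\in B}\psi(a_i)=\int\psi g^n\,d\pi^n_s+o_\Prob(1).
\end{equation}
Then \eqref{eq:approx} follows from \eqref{eq:yn} on taking $\psi(a)=x\wedge a$ and $\psi=1$, since $\ell_j\le h$. The measures $\pi^n_s$ are tight in probability by \eqref{eq:dom}, so we may assume that $\psi$ vanishes beyond some $K$.

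Put $R(c)=\frac1n\sum_i\one[a_i\le c](\xi_i-1)$. By Lemma~\ref{lem:survival} with $|I|\le2$, the summands are centred and uncorrelated. Also $y^n(x)\le h+x$, so $\E R(c)^2\le e^{\lambda h+h+c}/n$. The function $f=\psi e^{-\lambda h-y^n}$ is random, but $|f'|$ has a deterministic bound independent of $n$, because $y^n$ is nonnegative and $1$-Lipschitz. Therefore
\[
\frac1n\sum_i\psi(a_i)\Big(\one[i\notin B]-e^{-\lambda h-y^n(a_i)}\Big)
=\frac1n\sum_if(a_i)(\xi_i-1)=-\int_0^Kf'(c)R(c)\,dc
\]
has expected modulus $O(n^{-1/2})$. As $\lambda\to0$, this gives \eqref{eq:lln}.
\end{proof}

\subsection{Absence of giant clusters}\label{ss:giant}

For a graph $G$ on $[n]$ put $\gamma(G)=n^{-2}\sum_C|C|(|C|-1)$, where the sum is over its clusters.

\begin{lemma}[Giant clusters are rare]\label{lem:nogiant}
We have $\int_0^t\E\gamma(\G^n_r)\,dr\le(1+t/2)/(n\lambda)$, which tends to $0$.
\end{lemma}

\begin{proof}
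The number of clusters stays between $1$ and $n$. It falls by at most one when a pair clock rings, which happens at most $nt/2$ times on average during $[0,t]$. A cluster $C$ burns at rate $\lambda|C|$, and this raises the number by $|C|-1$. Hence $\lambda n^2\int_0^t\E\gamma(\G^n_r)\,dr\le n+nt/2$.
\end{proof}

We quote the following special case of the phase transition theorem of Bollob\'as, Janson and Riordan \cite[Theorem 3.1(i) and Lemma 8.1]{BJR}.

\begin{theorem}[Supercritical graphs have a giant component]\label{thm:bjr}
Let $\kappa\ge0$ be a bounded continuous symmetric function on $[0,\infty)^2$. For $n$ in an infinite set, let $\ua^n\in[0,\infty)^n$ be deterministic, with empirical measures converging weakly to $\pi$. Join each pair $ij$ independently with probability $\min\{\kappa(a^n(i),a^n(j))/n,1\}$. If the integral operator with kernel $\kappa$ has norm greater than $1$ on $L^2(\pi)$, then for some $c>0$ there is a component with at least $cn$ vertices, with probability tending to one.
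\end{theorem}

\begin{corollary}[Limits are not supercritical]\label{cor:notsuper}
Let $\ua^n$ and $\pi$ be as in Theorem~\ref{thm:bjr}, and let $\pi$ have finite mean. If $\E\gamma(\Gage(\ua^n))\to0$, then $\|\Lop_\pi\|\le1$.
\end{corollary}

\begin{proof}
Otherwise, by monotone convergence, the kernel $\kappa(x,a)=(1-1/K)(x\wedge a\wedge K)$ has norm greater than $1$ for some $K$. For large $n$ we have $\kappa(x,a)/n\le1-e^{-(x\wedge a)/n}$. So $\Gage(\ua^n)$ contains the graph of Theorem~\ref{thm:bjr}, and $\liminf\E\gamma(\Gage(\ua^n))\ge c^2$.
\end{proof}

\section{The operator $\Lop_\pi$}\label{sec:operator}

In \S\ref{ss:pairing} we extend the definition of $\theta$ to subcritical measures and derive the main inequality. In \S\ref{ss:stability} we show that $\theta$ is stable under perturbations.

Let $\PA$ be the set of probability measures $\pi$ with $\|\Lop_\pi\|\le1$ and $\int_{(A,\infty)}a\,d\pi(a)\le\frac12$. Their means are at most $A+\frac12$. Throughout this section $\pi\in\PA$, and implied constants depend only on $A$. The norm $\|\cdot\|_\infty$ is the supremum over the whole domain, not only over the support of $\pi$.

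\subsection{Pairing with $\theta$}\label{ss:pairing}

If $\pi$ is critical, let $\tau=0$ and let $\theta$ be as in \S\ref{ss:branching}. If $\pi$ is subcritical, let $\tau=1/\E|T^\pi|>0$ and $\theta=\tau\sum_{k\ge0}\Lop_\pi^k\one$. In both cases
\begin{equation}\label{eq:theta}
\theta=\tau+\Lop_\pi\theta,\qquad\theta\ge0,\qquad\int\theta\,d\pi=1,
\end{equation}
and we use the first equation to define $\theta(x)$ for every $x\ge0$. Thus $\theta$ is nondecreasing, concave and $1$-Lipschitz, and $\tau=\theta(0)\le1$.

\begin{lemma}[Boundedness and pairing]\label{lem:pair}
Let $w=c+\Lop_\pi f$, where $c\ge0$, $f\in L^1(\pi)$ and $0\le f\le w$. Then
\begin{equation}\label{eq:pair}
\|w\|_\infty\le2c+2A\int f\,d\pi,\qquad c=\tau\int f\,d\pi+\int\theta\,(w-f)\,d\pi .
\end{equation}
\end{lemma}

\begin{proof}
The function $w$ is nonnegative, nondecreasing and concave, so $(x\wedge a)w(a)\le a\,w(x)$ for all $x,a\ge0$. Splitting the integral $\Lop_\pi f(x)$ at $A$ gives $w(x)\le c+A\int f\,d\pi+\frac12w(x)$, which is the bound. By symmetry and \eqref{eq:theta}, $\int\theta w\,d\pi=c+\int(\theta-\tau)f\,d\pi$, which is the identity.
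\end{proof}

In particular $\|\theta\|_\infty\le2+2A$. It follows that $\tau=1/\E|T^\pi|$ in the critical case too, since then $\int\Lop_\pi^k\one\,d\pi\ge\int\Lop_\pi^k\theta\,d\pi/\|\theta\|_\infty=1/\|\theta\|_\infty$ for every $k$.

\begin{lemma}[The main inequality]\label{lem:nonlinear}
Suppose that $y=z+\Lop_\pi g$, where $z\ge0$, $y\ge0$ and $g=1-e^{-y}$. Put $m=\int g\,d\pi$. Then
\begin{equation}\label{eq:main}
z=\tau m+\int\theta\,(y-g)\,d\pi\ \ge\ \tau m+\tfrac12m^2 .
\end{equation}
\end{lemma}

\begin{proof}
The equality is \eqref{eq:pair}. We have $y-g=-\log(1-g)-g\ge g^2/2$. Since $\theta$ and $g^2$ are both nondecreasing, Chebyshev's association inequality gives $\int\theta g^2\,d\pi\ge\int\theta\,d\pi\int g^2\,d\pi\ge m^2$.
\end{proof}

\subsection{Stability of $\theta$}\label{ss:stability}

\begin{lemma}[Approximate solutions]\label{lem:stable}
If $w$ is bounded and measurable, and $w=c+\Lop_\pi w+u$ for a constant $c$ and a function $u$, then
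\[
\Big\|w-\theta\int w\,d\pi\Big\|_\infty=O(\|u\|_\infty).
\]
\end{lemma}

\begin{proof}
Let $Vf(x)=\int(a-x)_+f(a)\,d\pi(a)$, and let $M$ be the mean of $\pi$. Then
\[
|V^kf(x)|\le\|f\|_\infty\int_{x<a_1<\dots<a_k}a_1\cdots a_k\,d\pi^{\otimes k}\le\|f\|_\infty\frac{M^k}{k!},
\]
so $\mathrm{Id}+V$ has an inverse of norm at most $e^M$ on the bounded functions. Also $\Lop_\pi f+Vf$ is the constant $\int af(a)\,d\pi(a)$. Hence $(\mathrm{Id}+V)w-u$ is a constant, and $(\mathrm{Id}+V)\theta$ is a nonzero constant. So there is a number $b$ with $(\mathrm{Id}+V)(w-b\theta)=u$, and then $\|w-b\theta\|_\infty\le e^M\|u\|_\infty$. Integrating against $\pi$ gives $|\int w\,d\pi-b|\le e^M\|u\|_\infty$.
\end{proof}

Put $\phi=(\int\theta^3\,d\pi)^{-1}$. By Jensen's inequality and the bound on $\theta$, we have $(2+2A)^{-3}\le\phi\le1$.

\begin{lemma}[Lipschitz dependence on $\pi$]\label{lem:lip}
Let $\pi,\tilde\pi\in\PA$, and let $f$ be $1$-Lipschitz with $f(0)=0$. Then each of
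\[
\|\theta-\tilde\theta\|_\infty,\qquad|\phi-\tilde\phi|,\qquad\Big|\phi\int f\theta\,d\pi-\tilde\phi\int f\tilde\theta\,d\tilde\pi\Big|
\]
is $O(W)$, where $W=W_1(\pi,\tilde\pi)$.
\end{lemma}

\begin{proof}
Concavity gives $a\tilde\theta'(a)\le\tilde\theta(a)$, so $f\tilde\theta$ is $2\|\tilde\theta\|_\infty$-Lipschitz. Therefore
\begin{equation}\label{eq:ftheta}
\int f\tilde\theta\,d(\tilde\pi-\pi)=O(W).
\end{equation}
Taking $f(a)=x\wedge a$ shows that $\tilde\theta=\tilde\tau+\Lop_\pi\tilde\theta+O(W)$ uniformly. Also $\int\tilde\theta\,d\pi=1+O(W)$. Lemma~\ref{lem:stable} now gives the first estimate. The second follows because $\tilde\theta^3$ is $O(1)$-Lipschitz. The third follows from the first two, \eqref{eq:ftheta} and $|f(a)|\le a$.
\end{proof}

\section{Age evolution}\label{sec:evolution}

We now write down the conditions that any limit of $(\pi^n_t)$ must satisfy. We show in turn that they imply continuity (\S\ref{ss:adm}), criticality (\S\ref{ss:crit}), the formula for the burning rate (\S\ref{ss:rate}) and uniqueness (\S\ref{ss:unique}).

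\subsection{Admissible families}\label{ss:adm}

\begin{definition}[Admissible family]\label{def:adm}
Let $D\subseteq[0,\infty)$ contain $0$, and let $(\pi_t)_{t\in D}$ be probability measures on $[0,\infty)$, starting from the measure $\pi_0$ of Assumption~\ref{ass}. Write $H_t=H_{\pi_t}$. For $s<t$ in $D$ put
\[
h=t-s,\quad y(x)=H_t(x+h)-H_s(x),\quad g=1-e^{-y},\quad z=y(0),\quad m=\int g\,d\pi_s .
\]
The family is \emph{admissible on $D$} if, for all such $s$ and $t$,
\begin{enumerate}[({A}1)]
\item $\pi_t\preceq S_h\pi_s$;
\item $\|\Lop_{\pi_t}\|\le1$;
\item $y=z+\Lop_{\pi_s}g$ on $[0,\infty)$, and $z\le hm$.
\end{enumerate}
\end{definition}

We write $y_{s,t}$, $z_{s,t}$ and $m_{s,t}$ when the times need to be shown. Condition (A1) says that $y$ is nondecreasing on $\R$. As $y$ vanishes to the left of $-h$, it follows that
\begin{equation}\label{eq:W}
y\ge0,\qquad W_1(\pi_t,S_h\pi_s)=\int_\R y'(x)\,dx=\|y\|_\infty .
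\end{equation}
Fix $\tmax$. Since $\pi_t\preceq S_{\tmax}\pi_0$ for $t\le\tmax$, all these measures lie in a single $\PA$, where $A$ depends only on $\pi_0$ and $\tmax$. In this section times are at most $\tmax$, and implied constants depend only on $A$ and $\tmax$. We write $\tau_t,\theta_t,\phi_t$ for the quantities of \S\ref{sec:operator} attached to $\pi_t$. Note that $\tau_0=\tgel$.

\begin{lemma}[Mass burns at bounded rate]\label{lem:slow}
In an admissible family,
\[
m\le2(h-\tau_s)_+,\qquad\|y\|_\infty=O(m),\qquad W_1(\pi_s,\pi_t)=O(h).
\]
A family that is admissible on a dense set extends to one that is admissible on $[0,\infty)$.
\end{lemma}

\begin{proof}
By (A3) and \eqref{eq:main}, $\tau_sm+\frac12m^2\le hm$, which gives the first bound. By \eqref{eq:pair}, $\|y\|_\infty\le2(h+A)m$. The third bound then follows from \eqref{eq:W}.

On a dense set the family is thus locally Lipschitz for $W_1$, so it extends by continuity. The three conditions are preserved under weak limits. This is clear for (A1). Condition (A2) says that $\int f\,\Lop_{\pi_t}f\,d\pi_t\le\int f^2\,d\pi_t$ for all compactly supported continuous $f$. For (A3), weak convergence of measures implies locally uniform convergence of the functions $H$, hence of $y$ and $g$, and for fixed $x$ the integrands $g(a)$ and $(x\wedge a)g(a)$ are continuous and uniformly bounded.
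\end{proof}

For the rest of this section $(\pi_t)$ is admissible on $[0,\infty)$. By Lemmas~\ref{lem:lip} and~\ref{lem:slow}, the maps $t\mapsto\theta_t$ (in the supremum norm), $t\mapsto\tau_t=\theta_t(0)$ and $t\mapsto\phi_t$ are locally Lipschitz.

Taking right derivatives in (A3) gives $\pi_t([0,x+h])-\pi_s([0,x])=\int_{(x,\infty)}g\,d\pi_s$, that is,
\begin{equation}\label{eq:old}
\pi_t\big((x+h,\infty)\big)=\int_{(x,\infty)}e^{-y}\,d\pi_s,\qquad x\ge0 .
\end{equation}
For $s>0$ the measure $\pi_s$ has no atom at $0$, because $\varepsilon\pi_s(\{0\})\le H_s(\varepsilon)=z_{s-\varepsilon,s}\le2\varepsilon^2$ for small $\varepsilon$. So the case $x=0$ of \eqref{eq:old} reads
\begin{equation}\label{eq:young}
m=\pi_t([0,h]),\qquad 0<s<t .
\end{equation}

\subsection{Self-organized criticality}\label{ss:crit}

\begin{lemma}[Criticality after gelation]\label{lem:crit}
We have $\tau_t=(\tgel-t)_+$ for all $t$. If $s<t\le\tgel$, then $m=0$ and $\pi_t=S_h\pi_s$. If $\tgel\le s<t$, then $m>0$.
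\end{lemma}

\begin{proof}
Suppose that $m=0$. Then $\|y\|_\infty=0$, so $\pi_t=S_h\pi_s$. The function $w=\theta_t(\cdot+h)$ therefore satisfies $w=\tau_t+h+\Lop_{\pi_s}w$ and $\int w\,d\pi_s=1$. The identity in \eqref{eq:pair} gives $\tau_t+h=\tau_s$. Together with Lemma~\ref{lem:slow}, this shows that $m=0$ if and only if $h\le\tau_s$, and that in this case $\tau_t=\tau_s-h$.

Thus $\tau_t=\tgel-t$ on $[0,\tgel]$, and $t\mapsto\tau_t$ has right derivative $-1$ wherever it is positive. Being continuous and nonnegative, it stays at $0$ once it gets there. All the claims follow.
\end{proof}

In particular $\pi_t$ is critical exactly when $t\ge\tgel$. For these $t$ we have $\theta_t(0)=0$, and we extend $\theta_t$ by zero to the negative half-line.

\subsection{The burning rate}\label{ss:rate}

\begin{lemma}[Short-time expansion]\label{lem:rate}
For $\tgel\le s<t$ we have $m=h\phi_s+O(h^2)$, and $y=h\phi_s\theta_s+O(h^2)$ uniformly on $\R$.
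\end{lemma}

\begin{proof}
Since $y-g=O(m^2)$, we have $y=z+\Lop_{\pi_s}y+O(m^2)$ and $\int y\,d\pi_s=m+O(m^2)$. Lemma~\ref{lem:stable} gives
\begin{equation}\label{eq:ym}
y=m\theta_s+O(m^2)
\end{equation}
uniformly on $[0,\infty)$. This extends to $\R$, because $0\le y(x)\le y(0)=O(m^2)$ for $x<0$. Hence $y-g=\frac12m^2\theta_s^2+O(m^3)$, and the equality in \eqref{eq:main}, with $\tau_s=0$, becomes
\begin{equation}\label{eq:zm}
z=\frac{m^2}{2\phi_s}+O(m^3).
\end{equation}
As $0<m\le2h$, $z\ge m^2/2$ and $\phi_s=\phi_t+O(h)$, we can rewrite this as
\begin{equation}\label{eq:mz}
m=\sqrt{2\phi_tz}\,\big(1+O(h)\big).
\end{equation}
Now keep $t$ fixed and let $h$ vary in $(0,t-\tgel)$. Then $z=H_t(h)$ is positive, and by \eqref{eq:young} its right derivative in $h$ is $m$. So \eqref{eq:mz} says that $\frac{d}{dh}\sqrt{2z}=\sqrt{\phi_t}+O(h)$ almost everywhere. Integrating from $H_t(0)=0$ gives $\sqrt{2z}=h\sqrt{\phi_t}+O(h^2)$ for $0<h\le t-\tgel$. Substitute this into \eqref{eq:mz}, and the result into \eqref{eq:ym}.
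\end{proof}

\subsection{The integral equation and uniqueness}\label{ss:unique}

\begin{proposition}[The conditions determine the evolution]\label{prop:unique}
For $\tgel\le s\le t$,
\begin{equation}\label{eq:duhamel}
\pi_t=S_{t-s}\pi_s+\int_s^t\phi_r\,S_{t-r}(\delta_0-\theta_r\pi_r)\,dr .
\end{equation}
At most one family is admissible on $[0,\infty)$.
\end{proposition}

\begin{proof}
Fix $x\in\R$. The increment of $r\mapsto H_r(x-t+r)$ between $r$ and $r'>r$ is $y_{r,r'}(x-t+r)$. By Lemma~\ref{lem:rate},
\[
H_t(x)=H_s(x-t+s)+\int_s^t\phi_r\,\theta_r(x-t+r)\,dr .
\]
Since $x\wedge a=x-(x-a)_+$, equation \eqref{eq:theta} says that $\theta_r=H_{\delta_0-\theta_r\pi_r}$ on $\R$. So the two sides of \eqref{eq:duhamel} have the same transform $H$, and they are equal.

Two admissible families $(\pi_t)$ and $(\tilde\pi_t)$ agree up to time $\tgel$, by Lemma~\ref{lem:crit}. Let $t>\tgel$, let $f$ be $1$-Lipschitz, and put $f_r(a)=f(a+t-r)-f(t-r)$. Then \eqref{eq:duhamel} gives
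\[
\int f\,d(\tilde\pi_t-\pi_t)=\int_{\tgel}^t\Big(\phi_r\int f_r\theta_r\,d\pi_r-\tilde\phi_r\int f_r\tilde\theta_r\,d\tilde\pi_r\Big)dr .
\]
By Lemma~\ref{lem:lip}, $W_1(\pi_t,\tilde\pi_t)=O\big(\int_{\tgel}^tW_1(\pi_r,\tilde\pi_r)\,dr\big)$. Gr\"onwall's inequality shows that the families coincide.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Convergence of the age distribution}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
We show that an admissible family $(\pi_t)_{t\ge0}$ exists, and that every subsequence has a further subsequence along which $\pi^n_t$ converges to it almost surely and locally uniformly. This suffices, because the family is unique by Proposition~\ref{prop:unique} and has finite means by (A1).

Realize all the processes on one probability space. By Lemma~\ref{lem:nogiant} we may pass to a subsequence along which $\E\gamma(\G^n_t)\to0$ for almost every $t$. Let $D$ consist of $0$ and a countable dense set of such times. After passing to a further subsequence, the following hold almost surely:
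\begin{itemize}
\item $\pi^n_0\to\pi_0$ weakly;
\item $\E[\gamma(\G^n_t)\mid\ua^n_t]\to0$ for all $t\in D\setminus\{0\}$;
\item the error terms in \eqref{eq:approx} tend to $0$ for all $s<t$ in $D$ and all rational $x\ge0$.
\end{itemize}
Fix such an outcome. By \eqref{eq:dom}, the sequence $(\pi^n_t)_{t\in D}$ is relatively compact in the product of the weak topologies, and every limit point satisfies (A1). It satisfies (A2) by Lemma~\ref{lem:irg} and Corollary~\ref{cor:notsuper}. It satisfies (A3) by \eqref{eq:yn} and \eqref{eq:approx}, where we pass to the limit as in the proof of Lemma~\ref{lem:slow} and then use continuity in $x$. By Lemma~\ref{lem:slow}, every limit point is therefore the restriction to $D$ of the unique admissible family $(\pi_t)_{t\ge0}$. Hence $\pi^n_t\to\pi_t$ for all $t\in D$.

Finally, for $s\le r\le t$, two applications of \eqref{eq:dom} give
\[
d_L(\pi^n_r,\pi^n_s)\le(t-s)+d_L(\pi^n_t,\pi^n_s).
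\]
Let $s$ and $t$ be consecutive points of a fine finite grid in $D$. Since $t\mapsto\pi_t$ is continuous, the convergence is locally uniform.
\end{proof}

\subsection{The local limit}

\begin{lemma}[Local limit of age-driven graphs]\label{lem:local}
Let $\ua^n$ be deterministic, with empirical measures $\pi^n$ converging weakly to $\pi$. Then $\Gage(\ua^n)$ converges locally in probability to $T^\pi$.
\end{lemma}

\begin{proof}
Explore the graph breadth first to depth $k+1$ from two independent uniform roots, one vertex at a time. The root ages converge in law to $\pi\otimes\pi$. Suppose that boundedly many vertices have been found, and that the one to be explored next has age $x_n\to x$. Each unexplored vertex is its neighbour independently, with probability at most $x_n/n$. So with probability tending to one it has no new edge to a vertex already found. Up to an error of total mass $O(1/n)$, the ages of its new neighbours have mean measure $n(1-e^{-(x_n\wedge a)/n})\,d\pi^n(a)$. This converges weakly to $(x\wedge a)\,d\pi(a)$, since $a\mapsto x\wedge a$ is bounded and continuous. By the Poisson limit theorem, these ages converge in law to a Poisson process with that intensity.

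By induction on the number of steps, the exploration converges in law to that of two independent copies of $T^\pi$, which ends after finitely many steps. So if $q$ is the probability that the $k$-ball of the root of $T^\pi$ is isomorphic to $F$, then the proportion of vertices with this $k$-ball has first moment tending to $q$ and second moment tending to $q^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
For (i), pass to a subsequence along which $\pi^n_t\to\pi_t$ almost surely, condition on $\ua^n_t$, and apply Lemmas~\ref{lem:irg} and~\ref{lem:local}. Part (iii) is Lemma~\ref{lem:crit}.

For (ii), let $v^n_k(t)$ be the proportion of vertices in clusters of size $k$. By (i), $v^n_k(t)\to v_k(t)$ in probability. Clusters of sizes $i$ and $j$ merge at rate $ij/n$, and a cluster of size $k$ burns at rate $k\lambda$. So for $k\ge2$ the drift of $v^n_k$ is
\[
\frac k2\sum_{\ell=1}^{k-1}v^n_\ell v^n_{k-\ell}-kv^n_k+O(k^2/n+k\lambda).
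\]
Taking expectations and using bounded convergence, we obtain the differential equations in \eqref{eq:ff} in integrated form. The function
\begin{equation}\label{eq:v1}
v_1(t)=\int e^{-\Lop_{\pi_t}\one(x)}\,d\pi_t(x)=\int e^{H_t(x)-x}\,d\pi_t(x)
\end{equation}
is continuous, so the integrands are continuous and the equations hold as stated.

It remains to see that $T^{\pi_t}$ is almost surely finite. Let $g(x)$ be the probability that it is infinite when the root has age $x$. The number of children of the root with infinite progeny is then Poisson with mean $y(x)=\Lop_{\pi_t}g(x)$, so $g=1-e^{-y}$. Lemma~\ref{lem:nonlinear} with $z=0$ gives $\int g\,d\pi_t=0$.
\end{proof}

\subsection{The age differential equation}

\begin{proof}[Proof of Theorem~\ref{thm:de}]
For $t\ge\tgel$ we have $\varphi(t)=\phi_t$, which we have shown to be positive and locally Lipschitz. For $t<\tgel$, equation \eqref{eq:de} holds because $\pi_t=S_t\pi_0$. For $\tgel\le s<t$, equation \eqref{eq:duhamel} gives
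\begin{multline*}
\int f\,d\pi_t-\int f\,d\pi_s=\int\big(f(a+h)-f(a)\big)\,d\pi_s(a)\\
+\int_s^t\varphi(r)\Big(f(t-r)-\int f(a+t-r)\theta_r(a)\,d\pi_r(a)\Big)dr .
\end{multline*}
Divide by $h$ and let $s$ and $t$ tend to a common limit. Since $f$ and $f'$ are uniformly continuous, and $\pi_r$, $\theta_r$ and $\varphi(r)$ are continuous in $r$, we obtain \eqref{eq:de}.

To identify the control function, let $0<s<t$ and split the integral \eqref{eq:v1} at $h$. By \eqref{eq:old} and the definition of $y$, the part over $(h,\infty)$ equals
\[
\int e^{H_t(x+h)-x-h-y(x)}\,d\pi_s(x)=e^{-h}v_1(s).
\]
By \eqref{eq:young}, the part over $[0,h]$ lies between $e^{-h}m$ and $m$. Therefore $v_1(t)=e^{-h}v_1(s)+m+O(h^2)$. By Lemmas~\ref{lem:crit} and~\ref{lem:rate}, $m=h\varphi(s)+O(h^2)$ whenever $s$ and $t$ lie on the same side of $\tgel$. Hence $\dot v_1=-v_1+\varphi$ away from $\tgel$.
\end{proof}

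\begin{thebibliography}{9}

\bibitem{Ball} F.~Ball, A unified approach to the distribution of total size and total area under the trajectory of infectives in epidemic models, \emph{Adv. Appl. Probab.} 18 (1986), 289--310.

\bibitem{BJR} B.~Bollob\'as, S.~Janson and O.~Riordan, The phase transition in inhomogeneous random graphs, \emph{Random Structures Algorithms} 31 (2007), 3--122.

\bibitem{Crane} E.~Crane, Well-posedness of the mean field forest fire age evolution equation, arXiv:2007.05807 (2020).

\bibitem{CFT} E.~Crane, N.~Freeman and B.~T\'oth, Cluster growth in the dynamical Erd\H{o}s--R\'enyi process with forest fires, \emph{Electron. J. Probab.} 20 (2015); arXiv:1405.5044.

\bibitem{CRY} E.~Crane, B.~R\'ath and D.~Yeo, Age evolution in the mean field forest fire model via multitype branching processes, \emph{Ann. Probab.} 49 (2021), 2031--2075; arXiv:1811.07981.

\bibitem{PL} P.~Picard and C.~Lef\`evre, A unified analysis of the final size and severity distribution in collective Reed--Frost epidemic processes, \emph{Adv. Appl. Probab.} 22 (1990), 269--294.

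\bibitem{Rath} B.~R\'ath, A moment-generating formula for Erd\H{o}s--R\'enyi component sizes, \emph{Electron. Commun. Probab.} 23 (2018); arXiv:1707.05169.

\bibitem{RT} B.~R\'ath and B.~T\'oth, Erd\H{o}s--R\'enyi random graphs $+$ forest fires $=$ self-organized criticality, \emph{Electron. J. Probab.} 14 (2009), 1290--1327.

\bibitem{Yeo} D.~Yeo, Frozen percolation on inhomogeneous random graphs, arXiv:1810.02750 (2018).

\end{thebibliography}

\end{document}
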